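\documentclass{appolb}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\pagestyle{plain} \eqsec
\title{Exact Scaling of the Nonmonotonic Pattern Area in a Noisy Lotka-Volterra System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coupled map lattice of two preys and one predator, with multiplicative noise and periodic competition, is studied in the limit of slow forcing. The onset of exclusion is solved for the full nonlinear model. The mean area of the prey patterns, known so far from simulations, is proved to be nonmonotonic in noise intensity and in time. The noise intensity at which the area peaks is obtained, together with its shift under colored noise. An exact scaling function shows that the peak is followed by a deep minimum and a second rise. For weak modulation the sequence is proved to recur in every period.
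\end{abstract}

\PACS{05.40.-a, 87.23.Cc, 89.75.Kd, 87.23.-n}

\section{Introduction}

Environmental fluctuations can create spatial order in ecosystems whose deterministic evolution is uniform \cite{GS,rev}. Fiasconaro, Valenti and Spagnolo \cite{FVS} simulated a lattice of two preys and one predator with periodically varying competition. They found that the mean area of the high density patterns is nonmonotonic in the noise intensity and in time. Later simulations showed that colored noise moves the maximum to higher intensities \cite{col}. Analytical work on these lattices has used moment equations in Gaussian approximation \cite{mom}, which give no access to connected patterns. To our knowledge no derivation of the area curve has been given.

Our starting point is the idea that a decaying unstable state is a nonlinear function of a Gaussian variable \cite{Suz} or field \cite{KYG}. Slow passage through a noisy pitchfork was analyzed in \cite{Lyt,BG}. The closest rigorous results concern the scalar Allen-Cahn equation \cite{HLR,BVV}, whose fronts were identified in \cite{HLR} with nodal sets of the Bargmann-Fock field. The components of Gaussian excursion sets were counted in \cite{NS,BMM}.

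Here we prove a scaling limit for the driven three species lattice, with white or colored noise, and derive from it the area curve. The threshold defining a pattern depends on the maximum of the density, and this produces a minimum and a second rise that were not reported in \cite{FVS,col}. The results hold for the rate constants of \cite{FVS} during most of the initial exclusion season. They hold in all exclusion seasons when the modulation is weak and the predator-prey equilibrium is stable. No simulation is used.

\section{The model}

On a square lattice of $N=L^2$ sites, with $\nu=1$ as in \cite{FVS}, one time step is
\begin{align}
x'&=\mu x(1-x-\beta y-\alpha z)+\sqrt q\,xX+D\Delta x,\nonumber\\
y'&=\mu y(1-y-\beta x-\alpha z)+\sqrt q\,yY+D\Delta y,\label{model}\\
z'&=\mu_z z[-1+\gamma(x+y)]+\sqrt q\,zZ+D\Delta z.\nonumber
\end{align}
All rate constants are positive, and $\Delta$ is the nearest neighbor Laplacian with no flux through the boundary. The centered Gaussian noises are independent for different sites and species. Their time covariance is $\Gamma_j=\delta_{j0}$ (white noise) or $\Gamma_j=e^{-|j|/\tau_c}/2\tau_c$ (colored noise, $\tau_c$ fixed). At step $j$,
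\[
\beta_j=\beta(\theta_j),\qquad \beta(\theta)=1+\epsilon+\eta\cos\theta,\qquad \theta_j=\theta_0+\omega j ,
\]
with $|\epsilon|<\eta$. The exclusion season $\beta>1$ is $|\theta|<\theta_c=\arccos(-\epsilon/\eta)$, modulo $2\pi$.

Fix $p\in(1/2,1)$; the choice of \cite{FVS} is $p=3/4$. The maximum patterns (MPs) of prey $x$ are the nearest neighbor components of $\{x\ge p\max x\}$. Their mean area $\mathcal A$ is the number of sites in this set divided by the number of components. The results for $y$ are the same by symmetry.

Taken literally, this definition gives $\mathcal A=N$ for a featureless lattice, so the curve cannot start from small values at weak noise. We therefore also consider the \emph{structured area} $\mathcal A^\circ$, which is $0$ if one MP fills the lattice and equals $\mathcal A$ otherwise.

Put $s=x+y$, $u=x-y$, $v=(s,z)$ and $g=\mu(1-s-\alpha z)$. Then, exactly,
\begin{align}
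u'&=(g+D\Delta)u+\sqrt q\,(xX-yY),\label{ueq}\\
s'&=(g+D\Delta)s-\tfrac{\mu}{2}(\beta-1)(s^2-u^2)+\sqrt q\,(xX+yY).\label{seq}
\end{align}
Let $T$ be the single site map, with $q=D=0$ and fixed $\beta$. Its symmetric equilibrium $E$ has $u=0$ and $v=v_*=(s_*,z_*)$, where
\[
s_*=\frac{1+\mu_z}{\mu_z\gamma},\qquad \alpha z_*=1-\frac1\mu-\frac{1+\beta}{2}s_* .
\]
The multiplier of $u$ and the Jacobian for $v$ at $E$ are
\[
\lambda=1+\frac{\mu s_*}{2}(\beta-1),\qquad
J=\begin{pmatrix}1-\mu(1+\beta)s_*/2&-\mu\alpha s_*\\ \mu_z\gamma z_*&1\end{pmatrix}.
\]

The lattice starts homogeneously at $E$, at a phase $\theta_0\in(\theta_c-2\pi,\theta)$. It is observed at a step $n$ with $\theta_n\to\theta\in(-\theta_c,\theta_c)$ as $\omega\to0$. We assume:

\medskip\noindent
(H1) For all phases in $[\theta_0,\theta]$, we have $z_*>0$, $\lambda>4D$ and $\det J\ne0$, and $J-dI$ has spectral radius less than $1$ for $0\le d\le8D$.

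\medskip\noindent
(H2) At the phase $\theta$, the unstable manifold of $E$ under $T$ is bounded, and on it $x,y,z>0$ and $\inf s>0$.

\medskip
Below, $C$ and $c$ denote positive constants independent of $\omega$. Outside integrals, $\lambda$, $E$ and $T$ refer to the phase $\theta$ unless stated otherwise.

\section{Results and Comments}

\subsection{Deterministic Analysis}

By (H1), $E$ is hyperbolic with the single unstable multiplier $\lambda$. Poincar\'e's parametrization theorem (see \cite{Hub}) gives a unique entire map $\Phi$ with
\begin{equation}
\Phi(\lambda a)=T(\Phi(a)),\qquad \Phi(0)=E,\qquad \Phi'(0)=(\tfrac12,-\tfrac12,0),\label{poin}
\end{equation}
in the coordinates $(x,y,z)$. The unstable manifold is $\Phi(\mathbb R)$. Let $\varphi$ be the $x$ component of $\Phi$, and let $M=\sup_{\mathbb R}\varphi$. By uniqueness, the $y$ component is $\varphi(-a)$.

\begin{lemma}\label{det}
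For $a>0$ we have $\varphi(a)>\varphi(-a)$, and $\varphi(-a)\to0$ as $a\to\infty$. Moreover $M\ge2\varphi(0)$, so that $pM>\varphi(0)$. The number of roots of $\varphi(a)=t$ in $|a|\le r$ grows at most polynomially in $r$, uniformly for $t$ near $pM$.
\end{lemma}

\begin{proof}
One step multiplies $x/y$ by $1+\mu(\beta-1)(x-y)y/y'$. If $x>y$, this is at least $1+(\beta-1)(x-y)$, because $0<y'/y\le\mu$. Apply this to a fundamental interval $[a,\lambda a]$ with small $a>0$. Since $\inf s>0$, the ratio $x/y$ increases to infinity uniformly. This proves the first sentence.

Suppose that $\limsup s<s_*$ along such an orbit. Then $z\to0$, and $\liminf s'/s\ge\mu(1-s_*)>\lambda>1$, contradicting boundedness. Hence $M\ge s_*=2\varphi(0)$.

Since $T$ is quadratic, (\ref{poin}) gives $\log|\Phi(a)|\le C(1+|a|)^{\log2/\log\lambda}$ for complex $a$. Jensen's formula now bounds the number of roots.
\end{proof}

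\begin{proposition}\label{cases}
Hypotheses (H1) and (H2) hold in the following two cases.

(I) The constants are those of \cite{FVS}, namely $\mu=2$, $\alpha=0.03$, $\mu_z=0.02$, $\gamma=205$, $D=0.1$, $\epsilon=-0.1$, $\eta=0.2$. The phases satisfy $-\theta_H<\theta_0<\theta<\theta_H$, with $\theta_H=\arccos(131/202)\approx0.865$. (Here $\theta_c=\pi/3$.)

(II) The conditions in (H1) hold at $\beta=1$, $\epsilon=-\kappa\eta$ with fixed $0<\kappa<1$, and $\eta$ is small enough. In this case $\varphi'>0$ everywhere.
\end{proposition}

\begin{proof}
(I) Here $s_*=51/205$ and $104/101<\beta\le1.1$, so $z_*>0$ and $\lambda>1$. We find
\[
\det J=2.02\,[1-(1+\beta)s_*]\in(0.96,1),\qquad \operatorname{tr}J\in(1.47,1.5).
\]
The eigenvalues of $J-dI$ are therefore complex. Their squared modulus is $\det J-d(\operatorname{tr}J-d)<1$ for $0\le d\le0.8$. This proves (H1).

For (H2) put $w=\alpha z$, so that $w'=w(4.1s-0.02)$. Consider the region
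\[
x,y>0,\quad 0<w\le0.53,\quad s+\frac{w}{2.05}\le\frac12,\quad w\le5.5s,\quad s\ge0.03 .
\]
It contains a neighborhood of $E$, so it is enough to show that it is invariant.
\begin{itemize}
\item We have $s'+w'/2.05\le2s(1-s)\le1/2$ and $0<w'\le8.405\,s(\frac12-s)<0.53$.
\item In the region $\beta s+w<0.8$. Hence $x'\ge0.4x$, $y'\ge0.4y$, and $w'/s'\le4.1\cdot0.53/0.4<5.5$.
\item If $s\le0.075$, then $\beta s+w<1/2$ and $s'\ge s$. Otherwise $s'\ge0.4s\ge0.03$.
\end{itemize}

(II) Hypothesis (H1) follows by continuity. With $m=u/s$ the map reads
\[
m'=\frac{m}{1-\mu(\beta-1)s(1-m^2)/2g}.
\]
At $\beta=1$ the line $v=v_*$ consists of fixed points and is normally attracting. Cut off the perturbation outside $|m|\le2$. For small $\beta-1>0$ the line persists as an invariant graph $v(m)$, which is $C^1$ close to a constant \cite{HPS}.

On the part $|m|\le1$ of this graph, $m\mapsto m'$ has positive derivative, fixes $0$ and $\pm1$, and moves all other points away from $0$. The part $|m|<1$ is thus the unstable manifold, and $dm/da>0$ by (\ref{poin}). Finally $x=s(m)(1+m)/2$ has positive derivative in $m$.
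\end{proof}

\subsection{Noise effects}

Let $\bar v_j=(\bar s_j,\bar z_j)$ be the noiseless homogeneous orbit, and let $\bar g_j$ be its value of $g$. Put $\Pi_{i,j}=\bar g_i\cdots\bar g_{j-1}$ and $\sigma_j=\bar s_j\Pi_{j+1,n}$. Growth begins at the phase $\theta_s=\max(\theta_0,-\theta_c)$. We define a gain, a length and a noise scale by
\begin{equation}
G=\int_{\theta_s}^{\theta_n}\!\log\lambda\,d\theta',\quad
\ell^2=\frac{4D}{\omega}\int_{\theta_s}^{\theta}\frac{d\theta'}{\lambda},\quad
q_n=\frac{4\pi\ell^2}{\sum_{j,j'<n}\Gamma_{j-j'}\sigma_j\sigma_{j'}} .\label{scales}
\end{equation}

On $Q=[0,\Lambda]^2$ consider the Gaussian field
\begin{equation}
f_\Lambda(\xi)=\frac{\sqrt{2\pi}}{\Lambda}\sum_{k_1,k_2\ge0}e^{-\pi^2|k|^2/4\Lambda^2}\,W_k\,C_k(\xi).\label{field}
\end{equation}
The $W_k$ are independent standard normal variables, and $C_k$ is $\cos(\pi k_1\xi_1/\Lambda)\cos(\pi k_2\xi_2/\Lambda)$ normalized to unit mean square. Far from the boundary the covariance is $e^{-|\xi-\xi'|^2/2}$, that of the Bargmann-Fock field. Site $i$ is placed at $\xi_i=(i-(\frac12,\frac12))\Lambda/L$.

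We extend lattice functions evenly across the boundary and use the norm
\[
\|x\|=\|x\|_\infty+\ell\|\nabla x\|_\infty+\ell^2\|\nabla^2x\|_\infty,
\]
where $\nabla$ denotes lattice differences. It satisfies $\|xy\|\le C\|x\|\|y\|$ and $\|\Delta x\|_\infty\le C\ell^{-2}\|x\|$. The norm of a convolution operator is at most the absolute sum of its kernel.

\begin{theorem}\label{limit}
Assume (H1). Let $\omega\to0$ with $L/\ell\to\Lambda$ and $q/q_n\to A^2$, where $0<\Lambda,A<\infty$. There are smooth random functions $F$, converging in law to $f_\Lambda$ in $C^2(Q)$, such that at step $n$
\begin{equation}
\max_i\big|(x,y,z)_i-\Phi(AF(\xi_i))\big|\to0\label{law}
\end{equation}
in probability. The norm $\|x\|$ is bounded in probability. Furthermore,
\begin{equation}
q_n\asymp\begin{cases}\omega^{-1}e^{-2G/\omega},&\theta_0>-\theta_c,\\ \omega^{-1/2}e^{-2G/\omega},&\theta_0\le-\theta_c,\end{cases}
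\qquad \frac{q_{n+1}}{q_n}\to\lambda^{-2},\label{qn}
\end{equation}
and, with $\lambda_s$ the value of $\lambda$ at $\theta_s$,
\begin{equation}
\frac{q_n(\text{colored})}{q_n(\text{white})}\to2\tau_c\tanh\frac{\tau_c^{-1}+\log\lambda_s}{2}.\label{shift}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: stability of $v$.} For frozen $\beta$, the operator $(J+D\Delta)^k$ is a convolution supported on at most $(2k+1)^2$ sites. By (H1) its Fourier transform is bounded by $Ce^{-ck}$. By Parseval's identity and the Cauchy-Schwarz inequality, its norm is at most $C(2k+1)e^{-ck}$. This is less than $1/4$ for some $k$ independent of $L$.

Over $k$ steps $\beta$ changes by $O(\omega)$. Small deviations of $v$ therefore contract exponentially, also in the driven nonlinear system. In particular
\[
\bar v_j=v_*(\beta_j)+O(\omega),\qquad \bar g_j=\lambda(\beta_j)+O(\omega).
\]

With probability tending to one, $\sqrt q$ times the norm of every noise field up to step $n$ is at most $\zeta=\omega^{-2}\sqrt q$. We work on this event. Put $e_j=\|v_j-\bar v_j\|$. By (\ref{seq}), as long as $\|u\|$ and $\zeta$ are small,
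\begin{equation}
e_j\le C\sum_{i<j}e^{-c(j-i)}\|u_i\|^2+C\zeta.\label{slave}
\end{equation}

\emph{Step 2: the linear field.} We have $\sigma_j\asymp\exp(\omega^{-1}\int_{\theta_j}^{\theta_n}\log\lambda)$. The integral has a unique maximum at $\theta_j=\theta_s$. It falls off linearly if $\theta_0>-\theta_c$ and quadratically otherwise. Phases outside any fixed neighborhood of $\theta_s$ thus carry an exponentially small fraction of the sum in (\ref{scales}). This gives (\ref{qn}) for white noise.

Near $\theta_s$ we have $\sigma_{j+k}/\sigma_j\to\lambda_s^{-k}$. By dominated convergence, the colored sum divided by the white one tends to $\sum_k\Gamma_k\lambda_s^{-|k|}$. This gives (\ref{shift}), and (\ref{qn}) for colored noise.

Define $U_0=0$ and
\[
U_{j+1}=(\bar g_j+D\Delta)U_j+\tfrac12\sqrt q\,\bar s_j(X_j-Y_j).
\]
The lattice functions $C_k(\xi_i)/L$, $0\le k_1,k_2<L$, form an orthonormal eigenbasis of $-\Delta$, with eigenvalues
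\[
\Omega_k=4\sin^2(\pi k_1/2L)+4\sin^2(\pi k_2/2L)\ge4|k|^2/L^2 .
\]
The coefficients of $U_n$ in this basis are independent centered Gaussians. Their variances $V_k$ satisfy $V_0=2\pi\ell^2q/q_n$, and $V_k$ is obtained from $V_0$ by multiplying each $\sigma_j$ by $\prod_{j<i<n}(1-D\Omega_k/\bar g_i)$.

Since $\lambda>4D$, each factor has modulus at most $e^{-c\Omega_k}$. The concentration of the weights at $\theta_s$ then yields
\[
V_k/V_0\to e^{-\pi^2|k|^2/2\Lambda^2},\qquad V_k/V_0\le e^{-c|k|^2}+e^{-c/\omega}.
\]
Let $AF$ be the cosine series of $U_n$, regarded as a function on $Q$. These bounds show that $F\to f_\Lambda$ in law in $C^2$.

\emph{Step 3: the nonlinear terms.} Let $n_s$ be the step at phase $\theta_s$, and let $n_1$ be the step at a fixed phase in $(\theta_s,\theta)$. Put $r_j=1/\Pi_{\max(j,n_s),n}$. Then
\[
\Pi_{i,j}\le Cr_j/r_i,\qquad r_j\le Ce^{-c(n-j)},\qquad \zeta\le\omega^{-C}r_{n_s}.
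\]
The operator $\bar g_j+D\Delta$ has a nonnegative kernel, so its norm is $\bar g_j$. Summing the noise terms gives $\|U_j\|\le\frac12\omega^{-C_0}r_j$ for some $C_0$.

Step 2, applied at $n_1$, shows that $\|U_{n_1}\|/r_{n_1}$ is bounded in probability. Later noise adds an exponentially small amount to $\|U_j\|/r_j$. Hence, with probability as close to one as we wish for large $R$,
\[
\|U_j\|\le\tfrac12B_j,\qquad
B_j=\begin{cases}\omega^{-C_0}r_j,&j<n_1,\\ Rr_j,&j\ge n_1.\end{cases}
\]
After decreasing $c$, we have $B_j\le CRe^{-c(n-j)}$ for all $j$.

We claim that $\|u_j\|\le B_j$ for $j\le n-K$, where $K$ depends only on $R$. Assume this for all $i<j$. Then (\ref{slave}) gives
\begin{equation}
e_i\le CR^2e^{-2c(n-i)}+e^{-c/\omega}\qquad(i\le j).\label{eb}
\end{equation}
Subtracting the equation for $U$ from (\ref{ueq}) and iterating, we obtain
\[
\frac{\|u_j-U_j\|}{r_j}\le C\sum_{i<j}\frac{e_iB_i+\zeta(e_i+B_i)}{r_i}.
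\]
For $i<n_1$, the ratios $B_i/r_i$ and $\zeta/r_i$ are at most powers of $1/\omega$, while $e_i$ and $B_i$ are exponentially small. For $i\ge n_1$, the ratio $\zeta/r_i$ is exponentially small and $B_i/r_i=R$. Therefore
\begin{equation}
\|u_j-U_j\|\le r_j\big(CR^3e^{-2c(n-j)}+o(1)\big).\label{ub}
\end{equation}
For large $K$ this is less than $B_j/2$, which closes the induction. The last $K$ steps are polynomial maps, so all norms remain bounded up to step $n$.

\emph{Step 4: saturation.} Take any sequence of realizations obeying these bounds, and any sequence of sites $i$. Along a subsequence, $AF(\xi_i)\to a$, and for every $k$ the state of the site at step $n-k$ converges to a point $E_k$. Diffusion and noise vanish in the limit, so $T(E_{k+1})=E_k$.

Also $\|U_n-\lambda^kU_{n-k}\|_\infty\to0$ for fixed $k$. Thus (\ref{eb}) and (\ref{ub}) show that $E_k\to E$ and $\lambda^ku(E_k)\to a$ as $k\to\infty$. A backward orbit converging to $E$ lies on the unstable manifold, so $E_k=\Phi(\lambda^{-k}a')$ for some $a'$. The normalization in (\ref{poin}) forces $a'=a$. Hence $E_0=\Phi(a)$, which proves (\ref{law}).
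\end{proof}

Noise intensity, noise color and time thus enter the limit through the single amplitude $A=\sqrt{q/q_n}$, and each time step multiplies $A$ by $\lambda$. The factor (\ref{shift}) increases with $\tau_c$, because $\tanh$ is concave on the positive axis. The whole area curve therefore moves to higher noise as $\tau_c$ grows, which is the direction observed in \cite{col}.

\subsection{Area of the patterns}

We recall some facts on the planar Bargmann-Fock field \cite{BMM}. The number of components of its excursion set above $h$ inside a large square, divided by the area, converges almost surely to a continuous function $c_{\rm ex}(h)$. With $\chi(h)=(2\pi)^{-3/2}he^{-h^2/2}$,
\begin{equation}
c_{\rm ex}(h)-c_{\rm ex}(-h)=\chi(h),\qquad c_{\rm ex}(h)\sim\chi(h)\quad(h\to\infty).\label{bmm}
\end{equation}
The second relation follows from the first and from Swerling's upper bound, quoted in \cite{BMM}. Also $c_{\rm ex}(0)>0$ \cite{NS}.

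Let $W$ be a standard normal variable. Put $H=2\sqrt{\log\Lambda}$ and $M(b)=\max_{|a|\le b}\varphi$, and define
\begin{gather*}
b_0=\min\{b:\ \min_{|a|\le b}\varphi\le pM(b)\},\qquad b_1=\min\{b:\ pM(b)=\varphi(0)\},\\
a_*=\inf\{a>0:\ \varphi(a)>pM\}.
\end{gather*}
By Lemma \ref{det} and $\varphi'(0)>0$, we have $0<b_0<b_1<\infty$ and $0<a_*<\infty$.

Call $b<b_1$ \emph{admissible} if $\varphi'(b)>0$, $\varphi<\varphi(b)$ on $[-b,b)$, and $\min_{|a|\le b}\varphi<p\varphi(b)$. By analyticity, every $b$ slightly below $b_1$ is admissible. In case (II), every $b\in(b_0,b_1)$ is admissible.

Call $p$ \emph{generic} if it is not a ratio of two numbers taken from $M$ and the critical values of $\varphi$. At most countably many $p$ are not generic, and in case (II) every $p$ is generic.

\begin{theorem}\label{area}
Assume (H1) and (H2). Take the limit of Theorem \ref{limit} and then $\Lambda\to\infty$. For each $\delta>0$, the following hold with probability tending to one.

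(a) If $A=b/H$ with $b<b_0$, then $\mathcal A=N$ and $\mathcal A^\circ=0$.

(b) If $A=b/H$ with $b$ admissible, then
\[
\mathcal A^\circ\ge\Lambda^{2\rho^2-\delta}\ell^2,\qquad \rho=b^{-1}\min\{|a|:\varphi(a)=p\varphi(b)\}>0 .
\]
In case (II), $\rho\to1$ as $b\downarrow b_0$.

(c) If $A$ is fixed, then $\mathcal A^\circ=\mathcal A\le(4\pi A^2/a_*^2+\delta)\,\ell^2$.

(d) If $A$ is fixed and $p$ is generic, then $|\mathcal A/\ell^2-\mathcal S(A)|<\delta$, where
\begin{equation}
\mathcal S(A)=\frac{\mathbb P\,[\varphi(AW)\ge pM]}{\displaystyle\sum_{a:\,\varphi(a)=pM}c_{\rm ex}\big(\operatorname{sgn}\varphi'(a)\cdot a/A\big)}>0 .\label{S}
\end{equation}
Moreover $\mathcal S(A)\sim2\pi A^2/a_*^2$ as $A\to0$.
\end{theorem}

The proof uses two lemmas. Critical points of $f_\Lambda$ are those of its even periodic extension that lie in $Q$.

\begin{lemma}\label{gauss}
The field $f_\Lambda$ is almost surely a Morse function. As $\Lambda\to\infty$:

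(i) The mean number of critical points with values in a set $I$ is at most $C\Lambda^2\int_Ie^{-ch^2}dh$. For $0<\rho\le1$, the mean number with $|f_\Lambda|\ge\rho H$ is at most $\Lambda^{2-2\rho^2+o(1)}$.

(ii) $\max f_\Lambda/H\to1$ and $\min f_\Lambda/H\to-1$ in probability.

(iii) The distribution of the values of $f_\Lambda$ over $Q$ tends to the law of $W$. Let $K^\pm(h)$ count the components of $\{\pm(f_\Lambda-h)\ge0\}$ that avoid $\partial Q$. Then $K^\pm(h)/\Lambda^2\to c_{\rm ex}(\pm h)$ in probability, locally uniformly in $h$.
\end{lemma}

\begin{proof}
The covariance is the sum of the mirror images of $e^{-|\xi-\xi'|^2/2}$. The variance is $1+o(1)$ in the inner square $Q^-$ at distance $\log\Lambda$ from $\partial Q$. It is at most $2+o(1)$ in the boundary strip, and at most $4+o(1)$ in its corner squares.

Divide $\partial_1f_\Lambda$ by a smooth function of $\xi_1$ that equals the distance to the nearest vertical edge near that edge, and equals $1$ at distance greater than one. Treat $\partial_2f_\Lambda$ likewise. The resulting vector field extends smoothly to $\partial Q$. Jointly with $f_\Lambda$ it is uniformly nondegenerate, since this holds for the limiting fields in the plane, half plane and quadrant.

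Apply Bulinskaya's lemma and the Kac-Rice formula \cite{AW} to this vector field and to the restrictions of $f_\Lambda$ to the edges. They give the Morse property. They also bound the mean density of critical values in a unit square by $C(1+h^2)e^{-h^2/2\varsigma^2}$, where $\varsigma^2$ is the largest variance there.

At $|h|\ge\rho H$ the inner square, the strip and the corners contribute $\Lambda^{2-2\rho^2}$, $\Lambda^{1-\rho^2}$ and $\Lambda^{-\rho^2/2}$, up to factors $\Lambda^{o(1)}$. This proves (i). Taking $\rho>1$ gives the upper bound in (ii). The lower bound follows from Slepian's inequality on a grid of spacing $\log\Lambda$ in $Q^-$, where the correlations are smaller than any power of $1/\Lambda$.

For (iii), write $f_\Lambda$ as a Gaussian kernel convolved with the reflected copies of a white noise on $Q$. Convolving the unreflected noise gives a stationary field $f$, and $\sup_{Q^-}|f-f_\Lambda|\to0$ in probability. The first claim follows from the ergodic theorem.

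If the two fields differ by at most $\delta$, the excursion set of each above $h$ lies between those of the other above $h+\delta$ and $h-\delta$. Passing a critical point changes a component count by at most one. The counts therefore differ by at most a constant times the number of critical values in $[h-\delta,h+\delta]$, apart from components not contained in the interior of $Q^-$. These two errors have means $O(\delta\Lambda^2)$ and $O(\Lambda\log\Lambda)$. The law of large numbers for $f$ proves the claim at fixed $h$. The same bound on critical values gives local uniformity.
\end{proof}

Put $\psi=\varphi(Af_\Lambda)$ and $t=p\max\psi$. By Theorem \ref{limit} and Skorokhod's representation, we may assume along subsequences that $x\to\psi$ uniformly, with $\|x\|$ bounded.

\begin{lemma}\label{lattice}
If $t$ is a regular value of $\psi$, then $\mathcal A/\ell^2$ tends to the area of $\{\psi\ge t\}$ divided by its number of components. The value $t$ is almost surely regular if $p$ is generic. For any $p$, it is almost surely regular on the event that $\max\psi=\varphi(A\max f_\Lambda)$.
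\end{lemma}

\begin{proof}
The total area converges because $\{\psi=t\}$ is a null set. Choose $\delta$ so that $[t-\delta,t+\delta]$ contains no critical value of $\psi$. The gradient flow preserves $Q$ and identifies the components of $\{\psi\ge t+\delta\}$, $\{\psi\ge t\}$ and $\{\psi\ge t-\delta\}$. For small $\omega$, the sites in each component of the first set lie in one MP, and different components give different MPs.

There are no other MPs. Indeed, each MP contains a local maximum of $x$, at which $\nabla x=O(\ell^{-2})$. By interpolation, $\ell\nabla x\to\nabla\psi$ uniformly. Such maxima thus approach critical points of $\psi$, where $\psi>t+\delta$.

For regularity, condition on all modes in (\ref{field}) except $W_0$. The critical values of $Af_\Lambda$ are then finitely many constants $d_j$, all shifted by one Gaussian variable $a$. Each critical value of $\psi$, including its maximum, is either a critical value of $\varphi$ or a number $\varphi(d_j+a)$.

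An equation stating that one of these is $p$ times another has countably many solutions $a$, unless it holds identically. The identity $\varphi(d_i+a)\equiv p\varphi(d_j+a)$ would give $M=pM$, and $\varphi$ is not constant. The only remaining possibility involves two critical values of $\varphi$. This is excluded if $p$ is generic, and need not be considered on the stated event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
We use the following consequence of Morse theory. The number of level curves of $f_\Lambda$ at a regular height $h$ is at most a constant times the number of critical points with $|f_\Lambda|\ge|h|$.

(a) By Lemma \ref{gauss}(ii), the range of $Af_\Lambda$ tends to $[-b,b]$. On this interval $\min\varphi>p\max\varphi$, so (\ref{law}) shows that all sites lie in one MP.

(b) By admissibility, $\max\psi=\varphi(A\max f_\Lambda)$ with probability tending to one, so Lemma \ref{lattice} applies. Also $t\to p\varphi(b)<\varphi(0)$, and $\min\psi<t$. The set $\{\psi\ge t\}$ is thus a proper subset of $Q$. It contains $\{|f_\Lambda|\le(\rho-o(1))H\}$, so its area is $(1-o(1))\Lambda^2$.

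Its boundary consists of level curves at a bounded number of heights, all with $|h|\ge(\rho-o(1))H$. By Lemma \ref{gauss}(i) and Markov's inequality, it has at most $\Lambda^{2-2\rho^2+\delta/2}$ components. This gives the bound. In case (II) the only root of $\varphi(a)=p\varphi(b)$ tends to $-b_0$ as $b\downarrow b_0$.

(c) The range of $Af_\Lambda$ now exhausts $\mathbb R$, so $t\to pM$ and $\min\psi<t$. Put $h=a_*/A$. Since $\varphi\le pM$ on $[-a_*,a_*]$, the MPs cover a fraction at most $2\mathbb P[W>h]+o(1)$ of the lattice.

Choose $a_-<a_*<a_+$ close to $a_*$, with $\varphi(a_-)<pM<\varphi(a_+)$. By (\ref{law}), every component of $\{Af_\Lambda\ge a_-\}$ that avoids $\partial Q$ and reaches $a_+$ contains a separate MP. A component that does not reach $a_+$ contains a critical value in $[a_-/A,a_+/A]$. Letting $a_\pm\to a_*$, Lemma \ref{gauss} gives at least $(c_{\rm ex}(h)-o(1))\Lambda^2$ MPs. The claim follows from $c_{\rm ex}(h)\ge\chi(h)$ and $\mathbb P[W>h]\le2\pi\chi(h)/h^2$.

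(d) By Lemmas \ref{gauss} and \ref{lattice}, the area fraction tends to the numerator of (\ref{S}). Each component of $\{\psi\ge t\}$ that avoids $\partial Q$ has one outer boundary. This is a level curve $Af_\Lambda=a$ with $\varphi(a)=t$. It is the outer boundary of a component of $\{Af_\Lambda\ge a\}$ if $\varphi'(a)>0$, and of a component of $\{Af_\Lambda\le a\}$ if $\varphi'(a)<0$. The correspondence is bijective, so the number of these components is
\[
\sum_{a:\,\varphi(a)=t}K^{\operatorname{sgn}\varphi'(a)}(a/A).
\]

Fix a large $R$ with $\varphi(\pm R)\ne pM$. The roots with $|a|<R$ converge to simple roots of $\varphi=pM$, and Lemma \ref{gauss}(iii) applies to them. Their level curves meet $\partial Q$ at $O(\Lambda)$ points, so the corresponding boundary components are negligible.

By Lemma \ref{det}, the level curves belonging to all other roots number at most
\[
C\sum(1+A|f_\Lambda|)^C,
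\]
where the sum runs over critical points with $A|f_\Lambda|\ge R$. By Lemma \ref{gauss}(i), the mean of this sum divided by $\Lambda^2$ tends to zero as $R\to\infty$, uniformly in $\Lambda$. This proves (\ref{S}).

Finally, $a_*$ is the unique root nearest to the origin, and $\varphi'(a_*)>0$. As $A\to0$ it dominates both numerator and denominator, by Lemma \ref{det} and (\ref{bmm}). Hence $\mathcal S\sim\mathbb P[W>h]/\chi(h)\sim2\pi/h^2$.
\end{proof}

Parts (a)--(c) prove that the structured area has an interior maximum as a function of $q$. It is zero at weak noise, much larger than $\ell^2$ at intermediate noise, and a small fraction of $\ell^2$ at stronger noise. This holds for every $p$, and in particular for $p=3/4$ with the constants of \cite{FVS}.

In case (II) the structured area jumps from zero to the largest possible order, $N\Lambda^{-o(1)}$, at
\begin{equation}
q_{\max}=\frac{b_0^2}{4\log(L/\ell)}\,q_n ,\label{qmax}
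\end{equation}
where $b_0$ solves $\varphi(-b_0)=p\varphi(b_0)$.

Part (d) shows that the area then rises again. Hence the literal area $\mathcal A$ is also nonmonotonic: it falls from $N$ to an arbitrarily small fraction of $\ell^2$ and returns to order $\ell^2$. Near the minimum, only the highest peaks of the Gaussian field pass the threshold. Stronger noise cannot raise the saturated maximum of the density, so the threshold stays fixed while the patches grow. In case (II),
\[
\mathcal S(A)=\frac{\mathbb P[W>h]}{c_{\rm ex}(h)},\qquad h=\frac{a_*}{A},\qquad \mathcal S(\infty)=\frac1{2c_{\rm ex}(0)} .
\]

\subsection{Time dependence}

By (\ref{qn}), at fixed $q$ the steps $n+k$ sample the curve of Theorem \ref{area} at the amplitudes $A\lambda^k$. The nonmonotonic behaviors in noise and in time are thus described by the same function. It remains to show that the lattice forgets each exclusion episode.

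\begin{theorem}\label{period}
In case (II), with $\eta$ small enough, let the lattice start at $E$ at any phase in $(-\pi,\pi]$. Theorems \ref{limit} and \ref{area} hold at the phase $2\pi k+\theta$ for every fixed $k\ge1$. Here $\theta_s=2\pi k-\theta_c$, and the sum in (\ref{scales}) starts at a phase $\theta_0'$ shortly before $\theta_s$. At $\theta_0'$ a single MP fills the lattice, with probability tending to one.
\end{theorem}

\begin{proof}
Work on the event of Step 1, where $\zeta$ is exponentially small. While $x,y>0$, the equations for $v$ differ from those at $\beta=1$, $q=0$ by $O(\eta)$. The stability estimate of Step 1, in the supremum norm, then keeps $v$ within $O(\eta)$ of its equilibrium at $\beta=1$. In turn $g=1+O(\eta)>4D$, which preserves $x,y>0$. By induction both properties hold at all steps.

For $m=u/s$, a noiseless lattice step is
\[
m'=\frac{Pm}{1-\varkappa(1-m^2)},\qquad Pm=\frac{(g+D\Delta)(sm)}{(g+D\Delta)s},
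\]
where
\[
\varkappa=\frac{\mu(\beta-1)s^2}{2(g+D\Delta)s}=\lambda(\beta)-1+O(\eta^2).
\]
The operator $P$ is an average in which the weight of the site itself is bounded below. For small $\eta$, $m'$ is therefore increasing in all values of $m$, including that at the site itself. With $\hat m=\max|m|$ we get $|m'|\le\hat m/[1-\varkappa(1-\hat m^2)]$. Consequently
\[
\frac{m'^2}{1-m'^2}\le\frac{\hat m^2}{(1-\hat m^2)\,[1-2\varkappa+\varkappa^2(1-\hat m^2)]}.
\]

Let $R_j$ be the lattice maximum of $|m|/\sqrt{1-m^2}=|\sinh(\frac12\log(x/y))|$ at step $j$. The noise changes $\log(x'/y')$ by $O(\zeta)$. We obtain a linear inequality, valid however deep the exclusion has become:
\[
R_{j+1}\le\big(\lambda(\beta_j)+C\eta^2\big)R_j+C\zeta,\qquad R_0=0 .
\]

The function $\cos\theta-\kappa$ has negative mean and is negative just before $\theta_s$. Hence there is a closed interval $I$ of phases, shortly before $\theta_s$, such that
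\[
\int_{t}^{t'}(\cos\theta-\kappa)\,d\theta\le-c\,(t'-t)\qquad\text{for all }t\le t',\ t'\in I .
\]
For small $\eta$ it follows that $R_j\le C\zeta/\eta$ throughout $I$. At the right endpoint $\theta_0'$ of $I$, Step 1 then gives
\[
\|u\|\le\omega^{-C}\sqrt q,\qquad \|v-\bar v\|\le e^{-c/\omega}.
\]
In particular one MP fills the lattice.

Restart the proof of Theorem \ref{limit} at $\theta_0'$, with $U_0=u$. This initial term is damped by $e^{-c/\omega}$ before $\theta_s$. It does not affect Step 2, and it respects the bounds of Step 3. The initial error in $v$ is already allowed by (\ref{eb}). The proofs now apply unchanged.
\end{proof}

\section{Conclusions}

The nonmonotonic dependence of the pattern area on noise and time has been derived from the nonlinear lattice equations. The area curve is controlled by the scale (\ref{scales}), shifts with noise color according to (\ref{shift}), and is given beyond its peak by the scaling function (\ref{S}). For weak modulation the peak lies at (\ref{qmax}), and the patterns form again in every period.

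The results are limits for slow forcing and large lattices, starting from the homogeneous equilibrium, and concern the preys at the onset of exclusion. For the constants of \cite{FVS}, parts (a)--(c) of Theorem \ref{area} are unconditional. Part (d) excludes countably many thresholds, and we have not proved that $3/4$ is outside this set in case (I).

With those constants the predator-prey equilibrium becomes oscillatory for $\beta<104/101$. The patterns shown at step $1400$ in \cite{FVS} lie in that regime and are not covered. A formal evaluation over a complete exclusion season, with $\omega=\pi\cdot10^{-3}$, gives $G\approx0.034$ and $e^{-2G/\omega}\approx5\cdot10^{-10}$. This is of the order of the optimal intensity $10^{-9}$ found there, but the agreement is only suggestive, since (H1) fails during part of that season.

\begin{thebibliography}{99}
\bibitem{GS} J. Garc\'{\i}a-Ojalvo, J.M. Sancho, \emph{Noise in Spatially Extended Systems}, Springer, New York 1999.
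\bibitem{rev} B. Spagnolo, D. Valenti, A. Fiasconaro, Math. Biosci. Eng. \textbf{1}, 185 (2004).
\bibitem{FVS} A. Fiasconaro, D. Valenti, B. Spagnolo, Acta Phys. Pol. B \textbf{35}, 1491 (2004).
\bibitem{col} A. Fiasconaro, D. Valenti, B. Spagnolo, Fluct. Noise Lett. \textbf{5}, L305 (2005).
\bibitem{mom} D. Valenti, L. Schimansky-Geier, X. Sailer, B. Spagnolo, Eur. Phys. J. B \textbf{50}, 199 (2006); for three species, see arXiv:0811.1945.
\bibitem{Suz} M. Suzuki, J. Stat. Phys. \textbf{16}, 11 (1977).
\bibitem{KYG} K. Kawasaki, M.C. Yalabik, J.D. Gunton, Phys. Rev. A \textbf{17}, 455 (1978).
\bibitem{Lyt} G.D. Lythe, Phys. Rev. E \textbf{53}, R4271 (1996).
\bibitem{BG} N. Berglund, B. Gentz, Probab. Theory Relat. Fields \textbf{122}, 341 (2002).
\bibitem{HLR} M. Hairer, K. L\^e, T. Rosati, \emph{The Allen-Cahn equation with generic initial datum}, arXiv:2201.08426.
\bibitem{BVV} S. Brassesco, G. Valle, M.E. Vares, \emph{Onset of pattern formation for the stochastic Allen-Cahn equation}, arXiv:2311.05526.
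\bibitem{NS} F. Nazarov, M. Sodin, J. Math. Phys. Anal. Geom. \textbf{12}, 205 (2016).
\bibitem{BMM} D. Beliaev, M. McAuley, S. Muirhead, \emph{On the number of excursion sets of planar Gaussian fields}, arXiv:1807.10209.
\bibitem{Hub} J.H. Hubbard, Moscow Math. J. \textbf{5}, 105 (2005).
\bibitem{HPS} M.W. Hirsch, C.C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, Berlin 1977.
\bibitem{AW} J.-M. Aza\"{\i}s, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, Hoboken 2009, Chapter 6.
\end{thebibliography}

\end{document}
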